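# How much cosmological expansion can improve communication between distant quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical capacity between two oscillator detectors, coupled rapidly to a scalar field, is obtained exactly for an arbitrary spatially flat expansion. It was previously estimated to first order in the expansion, which suggested a gain that grows as the receiver nears the sender's horizon. We find the largest gain allowed at null separation by any history with non-negative scalar curvature and curvature coupling $\xi<1/6$. It is asymptotic to $\frac{\pi}{2}x\ln(1/x)$, where $x$ measures the detector size in units of the curvature radius, and a coasting universe attains it. For minimal coupling in accelerating perfect-fluid and de Sitter universes, the gain peaks and turns into an almost complete loss before the horizon. With no restriction on curvature or reception time, the largest ratio to the flat capacity is logarithmic in the distance.

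## I. Introduction

An expanding universe acts on a quantum field in two ways: it changes how disturbances propagate, and it creates particles [1]. Both effects can be probed by localized quantum systems, known as Unruh-DeWitt detectors [2]. A pair of them defines a communication channel [3], in which the first effect modifies the signal and the second modifies the noise.

Such channels have been solved to all orders in the coupling for qubits [4] and studied for oscillators [5]. In cosmology, timelike signalling has been computed to leading order in the coupling, for matter domination [6] and for a cosmological constant [7]. The interplay of signalling with entanglement harvesting was examined in Ref. [8].

The closest work is that of Lapponi, Luongo and Mancini [9]. They considered oscillators of comoving size $\epsilon$ and treated the expansion to first order. For the relative change of the capacity they found $\Delta C=(1-6\xi)F$, with $F\simeq\frac{\pi\epsilon}{2}\int(a'/a)^2d\eta$. Their approximation fails near the horizon, where the gain seemed largest. How large the gain can be, and which universe provides it, remained open.

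We answer both questions for the same protocol, with no expansion in the scale factor. The exact treatment also corrects two steps of Ref. [9], namely the mode equation and the transmissivity. We use two existing tools: the optimality of Gaussian encodings for one-mode Gaussian channels [10,11], and the transformation operators of Sturm-Liouville theory [12].

Sec. II describes the detectors and Sec. III gives the capacity. Sec. IV contains the cosmological results, of which Result 3 is the main one. Sec. V discusses what is left open, and the proofs are in the appendices. We set $\hbar$ and the speed of light to one.

## II. Particle detectors and their rapid interaction

The metric is $ds^2=a^2(\eta)(d\eta^2-d\mathbf x^2)$, with scalar curvature $R=6a''/a^3$. Two comoving oscillators $i=A,B$, with Hamiltonians $\frac{\omega_i}{2}(Q_i^2+P_i^2)$, sit at comoving distance $d$. Each interacts once with a massless field $\Phi$, at conformal time $\eta_i$, and $T=\eta_B-\eta_A>0$. The interactions are the unitaries

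$$U_i=e^{-ig_iQ_i\Phi_i},\qquad \Phi_i=\int \frac{\epsilon\,\Phi(\eta_i,\mathbf x)\,d^3x}{\pi^2(|\mathbf x-\mathbf x_i|^2+\epsilon^2)^2},\tag{1}$$

where the quadratures are taken at the interaction times. The Lorentzian profile has Fourier transform $e^{-\epsilon k}$. We define

$$I=i[\Phi_A,\Phi_B],\qquad J_i=\langle\Phi_i^2\rangle,\qquad \rho=\frac{I^2}{J_AJ_B}.\tag{2}$$

We keep the operating point of Ref. [9]. There, a cutoff $E_c^i$ bounds the initial energy of each oscillator. The same cutoff fixes the energy $\omega_ig_i^2J_i/2$ that the oscillator absorbs from the field fluctuations. The receiver starts in its ground state, with $\omega_B=2E_c^B$. In terms of $\alpha=\omega_A/2E_c^A\in(0,1)$, which we hold fixed,

$$\langle Q_A^2+P_A^2\rangle\le\frac1\alpha,\qquad g_A^2J_A=\frac1\alpha,\qquad g_B^2J_B=1.\tag{3}$$

The detectors are non-relativistic when the Fermi parameter $\mathcal E_F=a\epsilon\sqrt{|R|/6}$ is small [9].

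The field obeys $(\Box+\xi R)\Phi=0$ and, as in Ref. [9], starts in the conformal vacuum at $\eta_A$. Its modes are $e^{i\mathbf k\cdot\mathbf x}E_k^*/(a\sqrt{2k(2\pi)^3})$, where

$$E_k''+(k^2-V)E_k=0,\qquad E_k(\eta_A)=1,\quad E_k'(\eta_A)=ik,\qquad V=(1-6\xi)\frac{a''}{a}.\tag{4}$$

Ref. [9] has $(a'/a)^2$ in place of $a''/a$, but it is the latter that follows from the field equation [1]. We take $V$ bounded and piecewise continuous.

Inserting the modes in Eq. (2) gives $J_A=(4\pi\epsilon a_A)^{-2}$ and

$$I=-\int_0^\infty\frac{\operatorname{Im}E_k\,\sin(kd)}{2\pi^2a_Aa_Bd}\,e^{-2\epsilon k}dk,\qquad J_B=\int_0^\infty\frac{k|E_k|^2}{4\pi^2a_B^2}\,e^{-2\epsilon k}dk,$$

with $E_k$ evaluated at $\eta_B$. Therefore

$$\rho=\rho_M\,\mathcal G,\qquad \rho_M=\frac{4\epsilon^2d^2}{(\epsilon^2+d^2)^2},\qquad \mathcal G=\frac{\mathcal S^2}{\mathcal N},\tag{5}$$

where the normalized signal and noise are

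$$\mathcal S=4\epsilon\Big(1+\frac{\epsilon^2}{d^2}\Big)\int_0^\infty\operatorname{Im}E_k\sin(kd)\,e^{-2\epsilon k}dk,\qquad \mathcal N=4\epsilon^2\int_0^\infty k|E_k|^2e^{-2\epsilon k}dk.\tag{6}$$

The label $M$ refers to Minkowski spacetime with $T=d$, where $\mathcal S=\mathcal N=1$.

## III. Communication channel and its classical capacity

The commutator $I$ is a number, so conjugation by $U_BU_A$ gives exactly

$$Q_B\mapsto Q_B,\qquad P_B\mapsto P_B-g_B\Phi_B-g_Ag_BI\,Q_A.\tag{7}$$

This is a Gaussian channel that transmits one quadrature. Its transfer matrix has rank one, so the transmissivity $\tau$, defined as its determinant, is zero. The channel amounts to measuring $Q_A$ and preparing a state of $B$, in agreement with the general result of Ref. [13].

The nonzero $\tau$ of Ref. [9] comes from propagating initial positions with $\partial_t\mathbb G(t,s)$ instead of $-\partial_s\mathbb G(t,s)$. The two agree when the Green function $\mathbb G$ depends only on $t-s$, which is not so for a rapid interaction. The capacity must therefore be recomputed. As in Ref. [9], it refers to independent uses of the channel.

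Let $h(\nu)=(\nu+\frac12)\log_2(\nu+\frac12)-(\nu-\frac12)\log_2(\nu-\frac12)$ and $s(z)=h(\frac12\sqrt{3+2z})$.

**Result 1.** *The classical capacity, over all encodings obeying Eq. (3), is*

$$C=\max_{y>0}\left\{s\!\left[\frac\rho\alpha\Big(\frac1\alpha-\frac1{4y}\Big)\right]-s\!\left[\frac{\rho y}{\alpha}\right]\right\}.\tag{8}$$

*The relative change $\Delta C=C/C_M-1$ has the sign of $\mathcal G-1$ and lies between $0$ and $\mathcal G-1$. Moreover, with $c_0=\log_2(2+\sqrt3)/(2\sqrt3)$,*

$$1-\frac{\rho}{\alpha^2}\;\le\;\frac{\alpha^2\,C}{c_0(1-\alpha)\rho}\;\le\;1.\tag{9}$$

The proof is in Appendix A. For distant detectors, Eq. (9) gives $C/C_M=\mathcal G\,[1+O(\rho+\rho_M)]$. It remains to study $\mathcal G$.

## IV. Communication during an arbitrary expansion

Write $L=\ln(d/\epsilon)$ and $\mathcal A=\int_{\eta_A}^{\eta_B}V\,d\eta$. Until Sec. IV E the two interactions are null separated, $T=d$, as in Ref. [9].

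### A. Small detectors and particle production

**Result 2.** *Fix $d$ and any continuously differentiable $V$, however large, with endpoint values $V_A$ and $V_B$. As $\epsilon\to0$,*

$$\Delta C=\pi\epsilon\mathcal A-\epsilon^2L\,(4V_B+2V_A-\mathcal A^2)+O(\epsilon^2).\tag{10}$$

This is proved in Appendix B, and it replaces the formula $(1-6\xi)F$. The leading term is $\pi\epsilon(\frac16-\xi)\int a^2R\,d\eta$, so the scalar curvature decides the sign. A radiation era has $V=0$ and leaves the capacity exactly unchanged for every $\xi$. At minimal coupling, a fluid with barotropic parameter $w>1/3$ lowers it.

The leading term can be expressed through the number of particles created in each mode, $n_k=|E_k'-ikE_k|^2/4k^2$ at $\eta_B$. Extend $V$ by zero outside $[\eta_A,\eta_B]$, and let $-\beta_j^2$ be the negative eigenvalues of $-\partial_\eta^2+V$ on the line. The first Zakharov-Faddeev trace identity [14], recently applied to cosmological particle production in Ref. [15], states that

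$$\mathcal A=\frac2\pi\int_0^\infty\ln(1+n_k)\,dk-4\sum_j\beta_j .$$

Hence

$$\Delta C=2\epsilon\int_0^\infty\ln(1+n_k)\,dk-4\pi\epsilon\sum_j\beta_j+O(\epsilon^2L).\tag{11}$$

At this order there is no gain without particle production. If $V\ge0$ there are no negative eigenvalues, and the particle spectrum alone fixes the gain.

### B. Optimizing the expansion

Eq. (10) suggests making $\mathcal A$ large, but this also amplifies the noise. We optimize over all histories with

$$0\le\epsilon^2V(\eta)\le x^2.\tag{12}$$

For $\xi<1/6$, this says that $R\ge0$ and $\sqrt{1-6\xi}\,\mathcal E_F\le x$. The sign condition holds for every mixture of radiation, matter and dark energy, including the fluids of Ref. [9]. No bound is placed on the distance or on the total expansion.

**Result 3.** *Let $\Delta C_{\max}(x)$ be the supremum of $\Delta C$ over all $d\ge\epsilon$ and all histories obeying Eq. (12). As $x\to0$,*

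$$\boxed{\;\Delta C_{\max}(x)=\frac\pi2\,x\ln\frac1x+O\Big(x\ln\ln\frac1x\Big)\;}\tag{13}$$

*The constant potential $V=x^2/\epsilon^2$ attains this value to the stated accuracy. Furthermore, for small $x$, every such history has $\Delta C<0$ once*

$$\frac{\epsilon\mathcal A}{x}>\frac12\ln\frac1x+2\ln\ln\frac1x.\tag{14}$$

The proof is in Appendix C. A constant $V$ is produced by the coasting universe, $a\propto t$, which has $w=-1/3$. At minimal coupling, the optimum is reached when this universe expands by about $\frac12\ln(1/x)$ e-folds during the transmission.

### C. The case of an accelerating perfect fluid

Take a constant $w$ with $-1\le w<-1/3$. Set $\eta_A=0$ and measure lengths in units of the sender's comoving horizon. Then $a=(1-\eta)^{2/(1+3w)}$ and

$$V=\frac{p(p+1)}{(1-\eta)^2},\qquad p(p+1)=(1-6\xi)\frac{2(1-3w)}{(1+3w)^2}.\tag{15}$$

Minimal coupling gives $p=-2/(1+3w)\ge1$. Let $\delta=1-d$ be the receiver's distance from the horizon, so that $\mathcal E_F$ is of order $\epsilon/\delta$ at reception.

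**Result 4a.** *Let $p>1$, fix $\sigma\in(0,1)$ and put $Y=\epsilon\delta^{-p}$. As $\epsilon\to0$, uniformly for $\epsilon\le\delta\le\epsilon^\sigma$,*

$$\mathcal G=\frac{1+\pi p(p+1)\,\epsilon d/\delta+o(Y^2)}{1+\Big[\frac{p(p+1)}{p-1}+o(1)\Big]Y^2}.\tag{16}$$

*Over $\epsilon\le\delta\le\frac12$, the gain peaks at $\delta_*$, where $\Delta C\sim\pi(p+1)(p-\frac12)\epsilon/\delta_*$. It changes sign at $\delta_0$. These distances are*

$$\delta_*\sim\Big[\frac{2p\,\epsilon}{\pi(p-1)}\Big]^{\frac1{2p-1}},\qquad \delta_0\sim\Big[\frac{\epsilon}{\pi(p-1)}\Big]^{\frac1{2p-1}}.\tag{17}$$

*For $\epsilon\ll\delta\ll\epsilon^{1/p}$, one has $C/C_M\to0$.*

All three features occur while $\mathcal E_F\to0$. The growth seen in Ref. [9] therefore ends within the range of validity of the detector model. Amplified long-wavelength fluctuations overwhelm the signal before the horizon is reached.

### D. The case of de Sitter space

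For $w=-1$ and $\xi=0$ we have $p=1$. The ratio $z=\epsilon/\delta$ is then the proper size of the receiver in Hubble units.

**Result 4b.** *For $p=1$ and $\epsilon\to0$, uniformly for $0<\delta\le\frac12$,*

$$\mathcal G=\frac{\big[1+(\pi d+O(\epsilon L))\,z\big]^2}{1+(4L+O(1))\,z^2}.\tag{18}$$

*The largest gain is $\Delta C\sim\pi^2/(4L)$, reached at $z\sim\pi/(4L)$. The gain changes sign at $z\sim\pi/(2L)$, and $C/C_M\to0$ for $z\gg L^{-1/2}$.*

Both parts of Result 4 are proved in Appendix D.

### E. The case of unrestricted histories

We now allow $V$ to have any sign and size, and we let the receiver choose any time.

**Result 5.** *For every $V$ and every $T$,*

$$\frac{C}{C_M}\le\Big(1+\frac{\epsilon^2}{d^2}\Big)^2\ln\Big(1+\frac{d^2}{\epsilon^2}\Big),\tag{19}$$

*which is asymptotic to $2L$ as $d/\epsilon\to\infty$. Conversely, at minimal coupling there are expanding universes with $\mathcal E_F\to0$ for which $C/C_M=(\frac12+o(1))L$.*

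The ratio to the flat capacity can thus be unbounded, but it grows at most logarithmically. In particular, no expansion changes the exponent of the $d^{-2}$ decay of the optimal capacity. The example, given in Appendix E, consists of an era with $w=-5/3$ followed by one with $w=1$. The receiver waits for the part of the signal that the transition scatters back inside the light cone.

## V. Outlook and perspectives

We have computed the capacity of the rapid-interaction protocol for an arbitrary flat expansion and optimized it over the expansion history. For $V\ge0$ and null separation, particle production first helps and then hinders. The best balance gives the gain $\frac\pi2x\ln(1/x)$.

The numerical constants refer to comoving Lorentzian detectors and to the initial state of Eq. (4). Detectors of fixed proper size would need a separate calculation. Result 5 fixes the order of the unrestricted optimum, but leaves its coefficient between $1/2$ and $2$. Its example violates the null energy condition, and we do not know whether an unbounded ratio is possible when that condition holds.

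## Appendix A: Capacity of the rank-one channel

We use the following theorem [11], whose single-use part is due to Ji [10]. For every one-mode Gaussian channel, including those of lower rank, and every bound on the mean input photon number, the classical capacity equals the largest single-use Holevo information of Gaussian-distributed displacements of one Gaussian state.

Put $\gamma=g_A^2g_B^2I^2=\rho/\alpha$. By Eqs. (3) and (7), a Gaussian input with $Q_A$-variance $y$ gives the output covariance matrix $\operatorname{diag}(\frac12,\frac32+\gamma y)$, whose entropy is $s(\gamma y)$.

If the signal states have $Q_A$-variance $y$, their $P_A$-variance is at least $1/(4y)$. The average state then has $Q_A$-variance at most $1/\alpha-1/(4y)$. Pure squeezed states displaced along $Q_A$ attain this bound. This proves Eq. (8), which can be written as

$$C=\max_y\int_y^{1/\alpha-1/(4y)}\gamma\,s'(\gamma z)\,dz.\tag{A1}$$

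With $u=(3+2z)^{-1/2}$ one finds

$$s'(z)\ln2=u\operatorname{artanh}u,\qquad 2z\,s'(z)\ln2=1-\sum_{n\ge1}\Big(\frac{3}{2n-1}-\frac1{2n+1}\Big)u^{2n}.$$

So $s'$ decreases with $z$, while $zs'$ increases strictly. By Eq. (A1), $C$ increases strictly with $\rho$ and $C/\rho$ decreases. These two facts give the claims on $\Delta C$.

Next, $s'(0)=c_0$ and $|s''|/s'\le u^2[1+(1-u^2)^{-1}]\le5/6$. Hence $c_0(1-z)\le s'(z)\le c_0$. The interval in Eq. (A1) has length at most $1/\alpha-1$, with equality at $y=1/2$, and lies below $1/\alpha$. Eq. (9) follows.

## Appendix B: Signal and noise to all orders

Set $\eta_A=0$. By Eq. (4), the function $f=e^{-ik\eta}E_k$ satisfies

$$f(\eta)=1+\frac12\int_0^\eta d\eta_1\,V(\eta_1)f(\eta_1)\int_0^{2(\eta-\eta_1)}e^{-ikv}dv.$$

Iterating gives $E_k(T)=e^{ikT}[1+\hat\kappa(k)]$, where $\hat\kappa(k)=\int\kappa(v)e^{-ikv}dv$ and

$$\kappa=\sum_{n\ge1}2^{-n}\int_{0<\eta_1<\dots<\eta_n<T}d^n\eta\,\prod_{j=1}^nV(\eta_j)\;\;\mathbf 1_{[0,2\Delta_1]}*\dots*\mathbf 1_{[0,2\Delta_n]}.\tag{B1}$$

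Here $\Delta_j=\eta_{j+1}-\eta_j$ and $\eta_{n+1}=T$. The $n$-fold convolution is at most $v^{n-1}/(n-1)!$, so the series converges absolutely. The kernel $\kappa$ is real and supported in $[0,2T]$. The transform of each indicator is at most $2/k$ in modulus, so

$$|\hat\kappa(k)|\le\exp\Big(\frac1k\int|V|\,d\eta\Big)-1.\tag{B2}$$

For $T=d$, performing the $k$-integrals in Eq. (6) gives the exact expressions

$$\mathcal S=1+4\epsilon^2\Big(1+\frac{\epsilon^2}{d^2}\Big)\int_0^{2d}\frac{\kappa(v)-\kappa(2d-v)}{4\epsilon^2+v^2}\,dv,\tag{B3}$$

$$\mathcal N=1+X^2+8\epsilon^2\int_0^\infty\kappa(v)\frac{4\epsilon^2-v^2}{(4\epsilon^2+v^2)^2}\,dv,\qquad X^2=4\epsilon^2\int_0^\infty k|\hat\kappa|^2e^{-2\epsilon k}dk.\tag{B4}$$

Now let $V\in C^1$. The theory of transformation operators [12, Sec. 1.2] gives $\kappa(v)=K(T,T-v)$, where $K\in C^2$ is the unique solution of

$$(\partial_\eta^2-\partial_r^2)K=VK,\qquad K(\eta,\eta)=\frac12\int_0^\eta V,\qquad K(\eta,-\eta)=0.\tag{B5}$$

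In the variables $r_\pm=(\eta\pm r)/2$, this reads

$$K=\frac12\int_0^{r_+}V+\int_0^{r_+}\!\!\int_0^{r_-}V(r_+'+r_-')\,K\,dr_-'dr_+'.$$

Evaluating it and its first derivatives at $r_-=0$ and at $r_+=0$ gives

$$\kappa(0)=\frac{\mathcal A}2,\qquad\kappa'(0)=\frac{\mathcal A^2}8-\frac{V_B}4,\qquad\kappa(2d)=0,\qquad\kappa'(2d)=-\frac{V_A}4.\tag{B6}$$

Let $m$ be the measure with an atom $\kappa(0)$ at $v=0$ and density $\kappa'$ on $(0,2d)$. It has total mass zero and Fourier transform $ik\hat\kappa$. We integrate the last term of $\mathcal N$ by parts. For $X^2$ we use $\int_0^\infty(1-\cos kv)e^{-2\epsilon k}dk/k=\frac12\ln(1+v^2/4\epsilon^2)$. The result is

$$\mathcal N=1-8\epsilon^2\int_0^{2d}\frac{v\,\kappa'(v)}{4\epsilon^2+v^2}\,dv-2\epsilon^2\iint\ln\big[4\epsilon^2+(v-v')^2\big]\,dm(v)\,dm(v').\tag{B7}$$

In the double integral, only the product of the two atoms is unbounded as $\epsilon\to0$. In the single integrals of Eqs. (B3) and (B7) we apply Taylor's theorem at $v=0$. With $\|\kappa\|$ the $C^2$ norm, we obtain

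$$\begin{aligned}\mathcal S&=1+\pi\epsilon\kappa(0)+4\epsilon^2L\,[\kappa'(0)+\kappa'(2d)]+O(\epsilon^2\|\kappa\|),\\ \mathcal N&=1+4\epsilon^2L\,[\kappa(0)^2-2\kappa'(0)]+O(\epsilon^2\|\kappa\|+\epsilon^2\|\kappa\|^2).\end{aligned}\tag{B8}$$

These estimates are uniform for $d$ in compact subsets of $(0,\infty)$. Substituting Eq. (B6) and using Eq. (9) proves Result 2.

## Appendix C: The optimal expansion

Put $\mu=x/\epsilon$, so that $0\le V\le\mu^2$, and define $\theta=\mathcal A/\mu$ and $y=x(1+\theta)$. The letter $c$ denotes positive absolute constants, and $x$ is small.

The signal $\mathcal S$ is positive. Indeed, the Dyson series of $\operatorname{Im}E_k/k$ is built from $V\ge0$ and factors $\sin(k\Delta)/k$. These factors and $e^{-2\epsilon k}$ are three-dimensional Fourier transforms of positive measures, and $\mathcal S$ is a positive multiple of the inverse transform at distance $d$. An upper bound on $\mathcal S$ therefore bounds $\mathcal S^2$.

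### 1. Bounds on the kernel

All terms of Eq. (B1) are non-negative. The first equals $\frac12\int_0^{T-v/2}V$ on $[0,2T]$, and the $n$-th is at most $(\mathcal A/2)^nv^{n-1}/[n!(n-1)!]$. Writing $\mathcal K(v)=\int_0^v\kappa$, we have for all $v\ge0$

$$\frac{\mathcal A}2-\frac{\mu^2v}4\le\kappa(v)\le\frac{\mathcal A}2e^{\mathcal Av/2},\qquad\mathcal K(v)\le e^{\sqrt{2\mathcal Av}}.\tag{C1}$$

We also need a lower bound on $\mathcal K$. In Eq. (B1), change variables to $t_j=\mu^{-2}\int_0^{\eta_j}V\in[0,\theta/\mu]$. Then $V(\eta_j)d\eta_j=\mu^2dt_j$ and $\Delta_j\ge t_{j+1}-t_j$. Replacing each $\Delta_j$ by $t_{j+1}-t_j$ decreases the convolution and confines its support to $[0,2\theta/\mu]$. Hence

$$\mathcal K(2\theta/\mu)\ge\sum_{n\ge1}\mu^{2n}\int\prod_{j=1}^n(t_{j+1}-t_j)\,d^nt=\sum_{n\ge1}\frac{\theta^{2n}}{(2n)!}=\cosh\theta-1.\tag{C2}$$

### 2. The noise controls the kernel

For $b\ge4\epsilon$, define

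$$\psi(v)=\frac{b}{v^2+b^2}-\frac{b/2}{(v+b)^2+b^2/4}.$$

For $v\ge0$ we have $\psi\ge\frac12b/(v^2+b^2)$. For $k>0$ we have $\hat\psi=\pi(e^{-bk}-e^{-bk/2+ibk})$, so $|\hat\psi|\le\frac{3\pi}2bk\,e^{-bk/2}$. Parseval's identity and the Cauchy-Schwarz inequality give

$$\int\kappa\psi\,dv\le\frac{X}{2\pi\epsilon}\Big(\int_0^\infty|\hat\psi|^2e^{2\epsilon k}\frac{dk}k\Big)^{1/2}\le\frac{3X}{2\epsilon}.$$

Since $\kappa\ge0$, we may restrict the left side to $v>b$ or to $v<b$. This yields

$$\epsilon^2\int_b^\infty\frac{\kappa}{v^2}\,dv\le\frac{6\epsilon X}{b},\qquad X\ge\frac{\epsilon\,\mathcal K(b)}{6b}.\tag{C3}$$

Taking $b=2\theta/\mu$ and using Eq. (C2), we find

$$X\ge\frac{x(\cosh\theta-1)}{12\,\theta}\qquad\text{for }\theta\ge1.\tag{C4}$$

### 3. Upper bound

Suppose first that $y\le y_0$, where $y_0\le1/4$ is a small absolute constant. Define

$$\mathcal R=\epsilon^2\int_0^\infty\frac{|\kappa(v)-\mathcal A/2|}{4\epsilon^2+v^2}\,dv,$$

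and split the integral at $b=\epsilon/y=1/(\mathcal A+\mu)$. For $v\le b$, Eq. (C1) gives $|\kappa-\mathcal A/2|\le v/b^2$. For $v>b$ we use Eq. (C3). It follows that

$$\mathcal R\le2y^2\ln(1/y)+6yX.\tag{C5}$$

In Eq. (B3) we drop the term $-\kappa(2d-v)\le0$. We also use $\epsilon^3\mathcal A/d^2\le x^2$, which follows from $\mathcal A\le\mu^2d$ and $d\ge\epsilon$. In Eq. (B4), the weight multiplying $\kappa$ has zero integral on $(0,\infty)$. Therefore

$$\mathcal S\le1+\frac\pi2x\theta+\frac\pi2x^2+8\mathcal R,\qquad|\mathcal N-1-X^2|\le8\mathcal R.\tag{C6}$$

Use $c\,yX\le X^2/4+c^2y^2$, and choose $y_0$ so small that the terms of order $y^2X^2$ are at most $X^2/4$. Then

$$\mathcal S^2-\mathcal N\le\pi x\theta-\tfrac12X^2+c\,y^2\ln(1/y),\qquad\mathcal N\ge1-c\,y^2\ln(1/y).\tag{C7}$$

If $\mathcal G\ge1$, the first inequality forces $X^2\le cy$. By Eq. (C4), either $\theta<1$ or $e^{2\theta}\le c\,\theta^3/x$. In both cases

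$$\theta\le\tfrac12\ln(1/x)+2\ln\ln(1/x).\tag{C8}$$

Inserting this in Eq. (C7) gives $\mathcal G-1\le\frac\pi2x\ln(1/x)+O(x\ln\ln(1/x))$.

Suppose now that $y>y_0$. Then $\theta>y_0/x-1$ is large, and Eq. (C4) gives $X\ge c\,e^\theta/\theta^2$. Splitting Eq. (B3) at $b=96\epsilon$ and using Eqs. (C1) and (C3), we get

$$\mathcal S\le1+2e^{\sqrt{192x\theta}}+\tfrac12X=\big(\tfrac12+o(1)\big)X.$$

The triangle inequality in Eq. (6) gives $\sqrt{\mathcal N}\ge X-1$. Thus $\mathcal G\le\frac14+o(1)<1$, uniformly as $x\to0$.

By Result 1, the two cases prove the upper bound in Eq. (13) and the criterion (14).

### 4. Attainment

Take $V=\mu^2$ and $d=\theta/\mu$, with $e^\theta=x^{-1/2}/\ln(1/x)$. For all $k$ we have $|\hat\kappa(k)|\le\hat\kappa(0)=\cosh\theta-1$. For $k\ge\mathcal A$, Eq. (B2) gives $|\hat\kappa|\le2\mathcal A/k$. Hence

$$X^2\le c\,x^2\theta^2\big[e^{2\theta}+\ln(1/x)\big]=O(x),$$

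and $\mathcal R=o(x)$ by Eq. (C5).

It remains to bound the term dropped from Eq. (B3). At the point $2d-v$, the convolution in Eq. (B1) vanishes unless $\eta_1\le v/2$, and it is at most $\prod_{j\ge2}2\Delta_j$. Summing the series gives $\kappa(2d-v)\le\frac14\mu^2v\cosh\theta$. This term therefore contributes $O(x^2e^\theta\ln(1/x))=o(x)$ to $\mathcal S$.

We conclude that $\mathcal G=1+\pi x\theta+O(x)$. Since $\rho=O(x^2)$, Eq. (9) gives $\Delta C=\pi x\theta+O(x)$, which completes the proof of Result 3.

## Appendix D: Perfect fluids near the horizon

Propagators in power-law cosmologies are known to be Legendre functions [16], and the kernel $K$ can be built from them. Let $u=1-\eta$ and $Z=(u_0^2+u^2-r^2)/(2u_0u)$. Direct differentiation gives

$$Z_u^2-Z_r^2=\frac{Z^2-1}{u^2},\qquad Z_{uu}-Z_{rr}=\frac{2Z}{u^2}.$$

By Legendre's equation, $P_p(Z)$ solves the differential equation in (B5) with the potential (15). So does

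$$K=\tfrac12(\partial_{u_0}-\partial_r)P_p(Z)\big|_{u_0=1}=P_p'(Z)\,\frac{(1+r)^2-u^2}{4u}.$$

Because $P_p'(1)=p(p+1)/2$, this function also has the required boundary values. Therefore

$$\kappa(v)=\frac{(2-v)(2d-v)}{4\delta}\,P_p'\!\Big(1+\frac{v(2d-v)}{2\delta}\Big),\qquad\kappa(0)=\frac{p(p+1)d}{2\delta}.\tag{D1}$$

Together with Eqs. (8), (B3) and (B7), this gives the exact capacity at every distance. Below we take $\delta\le1/2$.

**The case $p=1$.** Here $P_1'=1$, so $\|\kappa\|=O(1/\delta)$ and $\kappa(0)^2-2\kappa'(0)=\delta^{-2}$. Eq. (B8) then gives Eq. (18).

The inequality $(1+b_1z)^2\le(1+b_1^2/b_2)(1+b_2z^2)$ shows that $\mathcal G-1\le(\pi^2/4+o(1))/L$. For $z=t/L$ we have $L(\mathcal G-1)\to2\pi t-4t^2$, which gives the peak and the zero. For $Lz^2\to\infty$, Eq. (18) tends to zero. Eq. (9) transfers these statements to the capacity.

**The case $p>1$.** As $Z\to\infty$,

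$$P_p(Z)\sim\frac{\Gamma(p+\frac12)}{\sqrt\pi\,\Gamma(p+1)}(2Z)^p,$$

and this relation may be differentiated twice. With $\zeta=\delta+v(2d-v)/2$, Eq. (D1) gives

$$|\kappa'|\le c_p\,\delta^{-p}\big[\zeta^{p-2}(2d-v)+\zeta^{p-1}\big],$$

where $c_p$ depends only on $p$. On $[0,d]$, $\zeta$ is comparable to $\delta+v$. On $[d,2d]$ we have $2d-v\le4\zeta\le4$. Hence

$$|\kappa'(v)|\le c_p\,\delta^{-p}(\delta+v)^{p-2}=O(\delta^{-q}),\qquad q=\max(2,p).\tag{D2}$$

Eq. (B3) now yields

$$\mathcal S=1+\pi\epsilon\kappa(0)+O(\epsilon^2L\delta^{-q}).\tag{D3}$$

In Eq. (B7), the single integral and the product of the atoms contribute $O(\epsilon^2L\delta^{-q})$. The terms with one atom contribute $O(\epsilon^2\delta^{-1-p})$.

For the remaining term, note that $\delta^p\kappa'\to\kappa_0'$ pointwise as $\delta\to0$. Here $\kappa_0=\frac12(1+r)^2W(r)$ with $r=1-v$, and $W\propto(1-r^2)^{p-1}$ is a probability density on $[-1,1]$. Eq. (D2) allows dominated convergence, so the term equals

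$$4Y^2\Big[\int_0^\infty k|\hat\kappa_0|^2dk+o(1)\Big].$$

To evaluate the integral, let $\varphi(k)=\int We^{ikr}dr$. By Poisson's integral for Bessel functions, $\varphi''+2p\varphi'/k+\varphi=0$, with $\varphi(0)=1$ and $\varphi,\varphi'=O(k^{-p})$. Then

$$|\hat\kappa_0|^2=\tfrac14|\varphi-2i\varphi'-\varphi''|^2=(\varphi+p\varphi'/k)^2+\varphi'^2.$$

Put $H=\varphi^2+\varphi'^2$, and integrate over $(0,\infty)$ the identities

$$H'=-\frac{4p}{k}\varphi'^2,\qquad(k^2H)'=2kH-4pk\varphi'^2,\qquad(k\varphi\varphi')'=(1-2p)\varphi\varphi'+2k\varphi'^2-kH.$$

Since $\int\varphi\varphi'\,dk=-\frac12$, they give $\int\varphi'^2dk/k=\frac1{4p}$ and $\int kH\,dk=\frac{p(2p-1)}{2(p-1)}$. Therefore

$$\int_0^\infty k|\hat\kappa_0|^2dk=\frac{p(2p-1)}{2(p-1)}-p+\frac p4=\frac{p(p+1)}{4(p-1)}.$$

For $\epsilon\le\delta\le\epsilon^\sigma$, all the error terms above are $o(Y^2)$, and $\mathcal S-1=o(Y)$. Squaring Eq. (D3) gives Eq. (16).

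The sign of $\mathcal G-1$ is thus that of $\pi\epsilon d/\delta-(1+o(1))Y^2/(p-1)$. The zero and the maximum of this expression are given by Eq. (17), and $Y\to0$ at both. For $Y\to\infty$, Eq. (16) tends to zero.

Finally, choose $\sigma<1/(2p-1)$. On $\epsilon^\sigma\le\delta\le\frac12$, the same bounds give $\mathcal G-1=O(\epsilon/\delta+LY^2)=o(\epsilon/\delta_*)$, so this range contains no higher peak. With Eq. (9), this proves Result 4a.

## Appendix E: The logarithmic bound

Apply the Cauchy-Schwarz inequality to Eq. (6), using

$$\int_0^\infty\sin^2(kd)\,e^{-2\epsilon k}\frac{dk}k=\frac14\ln\Big(1+\frac{d^2}{\epsilon^2}\Big).$$

This bounds $\mathcal G$ by the right side of Eq. (19). That side exceeds one, so Result 1 gives Eq. (19).

For the converse, take $\xi=0$, $\ell=\epsilon L^{1/4}$ and

$$a=(1+|\eta|/\ell)^{\operatorname{sgn}(\eta)/2},\qquad\eta_A=\ell-2d,\qquad\eta_B=d-\ell.$$

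With $u=\ell+|\eta|$, the rate $\mathcal H=a'/a=1/(2u)$ is continuous. We have $V=3/(4u^2)$ for $\eta<0$ and $V=-1/(4u^2)$ for $\eta>0$, so $\mathcal E_F\le L^{-1/4}$. The function $G=(E'-\mathcal HE)/k$ turns Eq. (4) into

$$E'=\mathcal HE+kG,\qquad G'=-\mathcal HG-kE.$$

For $k\le1/d$, the quantity $|E|^2+k^2d^2|G|^2$ starts at $O(1)$, and its logarithmic derivative is at most $2\mathcal H+1/d$. Hence $E_k(\eta_B)=O(d/\ell)$. For $k\ge1/\ell$, Eq. (B2) gives $E_k(\eta_B)=O(1)$.

For $1/d\le k\le1/\ell$, put $z=ku$ and $z_0=k\ell$. In terms of cylinder functions $\mathcal Z_n$, the solutions are

$$(E,G)=\sqrt z\,(\mathcal Z_1,-\mathcal Z_0)\quad(\eta<0),\qquad(E,G)=\sqrt z\,(\mathcal Z_0,-\mathcal Z_1)\quad(\eta>0).$$

In the first era, the initial data select the Hankel function $\sqrt{\pi/2}\,e^{i(2kd-3\pi/4)}H^{(2)}$, up to Hankel functions with coefficients $O(1/kd)$. At $\eta=0$ this gives

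$$E=\sqrt{\frac2{\pi z_0}}\Big[e^{i(2kd-\pi/4)}+O\Big(\frac1{kd}+z_0\Big)\Big],\qquad G=O\big(\sqrt{z_0}\,(1+|\ln z_0|)\big).$$

In the second era, write $\mathcal Z_n=b_1\mathrm J_n+b_2\mathrm Y_n$ in terms of Bessel functions. Matching at $z_0$ with their Wronskian gives

$$b_1=-\frac\pi2\sqrt{z_0}\,(E\,\mathrm Y_1+G\,\mathrm Y_0)=\frac{E}{\sqrt{z_0}}+O(1),\qquad b_2=\frac\pi2\sqrt{z_0}\,(E\,\mathrm J_1+G\,\mathrm J_0)=O(1).$$

At reception $z=kd$, so

$$E_k(\eta_B)=\frac2{\pi k\ell}\Big[e^{i(2kd-\pi/4)}\cos\Big(kd-\frac\pi4\Big)+O\Big(\frac1{kd}+k\ell\Big)\Big].$$

The imaginary part of the leading term is $(\sin kd-\cos3kd)/(\pi k\ell)$. On this range $e^{-2\epsilon k}=1+O(k\ell)$, and the oscillating and error terms have bounded integrals against $dk/k$. Adding the three ranges, we find

$$\int_0^\infty\operatorname{Im}E_k\sin(kd)\,e^{-2\epsilon k}dk=\frac{L+O(L^{1/4})}{2\pi\ell},\qquad\int_0^\infty k|E_k|^2e^{-2\epsilon k}dk=\frac{2L+O(L^{1/2})}{\pi^2\ell^2}.$$

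Therefore $\mathcal G=(\frac12+o(1))L$. Since $\rho=O(L\epsilon^2/d^2)\to0$, Eq. (9) completes the proof of Result 5.
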